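\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Uniform asymptotics of extremal polynomials]{Sharp uniform asymptotics for $L_\infty$-extremal polynomials with prescribed leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_n$ be the least maximum norm of a trigonometric polynomial of degree $n$ with $l+1$ prescribed leading coefficients, and let $\gamma$ be the largest singular value of their Hankel matrix. For fixed coefficients, Peherstorfer showed that $E_n\to\gamma$ and described the minimal polynomial by a Blaschke product. We prove that $|E_n/\gamma-1|\le C(l/n)^3$ for all coefficients and all $n\ge 2l$, with an absolute constant $C$. The same bound holds for the weighted mean square error of the Blaschke product formula. Both bounds have the exact order for every $l$ and $n$, so the asymptotics are uniform precisely when $l=o(n)$. For fixed coefficients we also find the exact geometric rate in the maximum norm. Finally, Clenshaw's conjecture is extended to a growing number of coefficients.
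\end{abstract}

\maketitle

\section{Introduction}

The problem of finding the polynomial of least maximum norm with $l+1$ given leading coefficients was solved by Chebyshev for $l=0$, by Zolotarev for $l=1$ and by Achieser for $l=2$. The last two solutions involve elliptic and automorphic functions, and so attention turned to asymptotics. For $l=1$, Bernstein \cite{Ber} found an asymptotic formula and two-sided bounds for the minimum deviation (see also \cite{HZ}), and Peherstorfer \cite{P06} found the asymptotic form of the polynomial. For general $l$, the link with Hankel matrices appears in Talbot's work \cite{Tal}, which builds on that of Bernstein and Achieser, and in the real Carath\'eodory--Fej\'er method of Gutknecht and Trefethen \cite{GT}. The closest predecessor of the present paper is \cite{P10}. We need some notation to state its result.

Write $z=e^{i\varphi}$, let $\|\cdot\|$ be the maximum norm on the unit circle, and let $\T_n$ be the space of real trigonometric polynomials of degree at most $n$. Given $\tau=(\tau_0,\dots,\tau_l)\in\mathbb C^{l+1}\setminus\{0\}$ and $n>l$, call $T$ \emph{admissible} if
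$T\in\Re\{\sum_{j=0}^l\bar\tau_jz^{n-j}\}+\T_{n-l-1}$. Equivalently, $T\in\T_n$ and
\begin{equation}\label{adm}
2z^nT=\tau_0+\tau_1z+\dots+\tau_lz^l+O(z^{l+1}).
\end{equation}
Let $\Z_n$ be the admissible polynomial of least norm, and put $E_n(\tau)=\|\Z_n\|$. For real $\tau$ the polynomial $\Z_n$ is even, and $x=\cos\varphi$ gives the algebraic problem on $[-1,1]$.

By the theorem of Carath\'eodory, Fej\'er and Schur \cite{CF,Sch}, exactly one function of least norm exists among the $F\in H^\infty$ with Taylor coefficients $\tau_0,\dots,\tau_l$. It equals
\begin{equation}\label{cf}
\gamma B,\qquad B=e^{i\kappa}\frac{p}{p^*},\qquad p^*(z)=z^{\deg p}\,\overline{p(1/\bar z)},
\end{equation}
where $p$ is monic, has degree at most $l$, and has all its zeros in $|z|<1$. The number $\gamma=\gamma(\tau)$ is the largest singular value of the triangular matrix $(\tau_{i-j})_{i,j=0}^l$, or equivalently of the Hankel matrix obtained by reversing its rows. Conversely, a Blaschke product of degree at most $l$ is the minimal function for its own first $l+1$ coefficients.

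Let $r$ be the largest modulus of a zero of $p$, with $r=0$ if $p=1$. The main theorem of \cite{P10} states that for fixed $\tau$ and every $\tilde r>r$,
\begin{equation}\label{peh}
\Z_n=\gamma\Re\{z^n\bar B\}+O(\tilde r^{\,n}),\qquad E_n(\tau)\to\gamma .
\end{equation}
The constant in \eqref{peh} depends on $l$ and on the zeros of $p$. Thus \eqref{peh} gives no information if $l$ grows with $n$, or if a zero lies within $O(1/n)$ of the circle. In the second case the maximum norm asymptotics can in fact fail. We remove both restrictions and determine the exact order of the error. We know of no earlier estimate that gives $E_n/\gamma\to1$ uniformly in $\tau$ with $l$ unbounded.

The proof in \cite{P10} rests on strong unicity. Ours works with the weight $|p|^2$, which is small near those zeros that are close to the circle. We split $B$ into factors according to the distance of the zeros from the circle and smooth each factor with its own kernel. The result is a polynomial bounded by one and close to $B$ in the weighted mean. By duality this gives the upper bound for $E_n$. The same polynomial generates two positive quadrature measures, which give the lower bound and the asymptotics of $\Z_n$.

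\section{Main Theorem}

An integral without limits is the mean value over the unit circle, and $\|\cdot\|_1$, $\|\cdot\|_2$, $\langle\cdot,\cdot\rangle$ refer to this measure. Unless stated otherwise, $c$ and $C$ are positive absolute constants, which may change from line to line.

\begin{thm}\label{main}
Let $l\ge1$ and $n\ge2l$.

{\rm a)} For every $\tau\in\mathbb C^{l+1}\setminus\{0\}$,
\begin{equation}\label{ma}
\Big|\frac{E_n(\tau)}{\gamma(\tau)}-1\Big|\le C\Big(\frac ln\Big)^3 .
\end{equation}

{\rm b)} For every such $\tau$, with $\gamma$, $B$ and $p$ as in \eqref{cf},
\begin{equation}\label{mb}
\int\big(\Z_n-\gamma\Re\{z^n\bar B\}\big)^2\,|p|^2\le C\gamma^2\Big(\frac ln\Big)^3\int|p|^2 .
\end{equation}

{\rm c)} Each of the inequalities
\[
E_n(\tau)\le\big(1-c(l/n)^3\big)\gamma(\tau),\qquad E_n(\tau)\ge\big(1+c(l/n)^3\big)\gamma(\tau)
\]
holds for some $\tau\neq0$. So does the reverse of \eqref{mb}, with $c$ in place of $C$.
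\end{thm}

In particular, if $l=l(n)\le n/2$, then $E_n(\tau)/\gamma(\tau)\to1$ uniformly in $\tau$ if and only if $l=o(n)$. We do not determine the best constants.

Some restriction like $n\ge 2l$ is needed. For $l=n-1$ and $\tau_j=1/(n-j)$, Hilbert's inequality gives $\gamma\le\pi$, while $E_n$ is half the oscillation of $\sum_{k=1}^n k^{-1}\cos k\varphi$ and so is at least $\frac12\log n$.

Moreover, \eqref{mb} has no analogue in the maximum norm. We show in Section 4 that for $l=1$ and every $n\ge2$ there is a $\tau$ with
\begin{equation}\label{nosup}
\|\Z_n-\gamma\Re\{z^n\bar B\}\|\ge\gamma/32 .
\end{equation}
For fixed $\tau$ the maximum norm can be used, and the true rate is the square of the one in \eqref{peh}.

\begin{thm}\label{fixed}
For fixed $\tau$,
\[
\limsup_{n\to\infty}\|\Z_n-\gamma\Re\{z^n\bar B\}\|^{1/n}=r^2 .
\]
\end{thm}

Theorem \ref{fixed} is a much easier supplement to Theorem \ref{main}. It combines the strong unicity argument of \cite{P10} with the truncation used in the real Carath\'eodory--Fej\'er method \cite{GT}.

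The upper bound for $E_n$ comes from the following result on Carath\'eodory--Fej\'er interpolation by polynomials.

\begin{thm}\label{poly}
Let $l\ge1$, $N\ge2l$ and $\tau\in\mathbb C^{l+1}\setminus\{0\}$. There is an algebraic polynomial $P=\tau_0+\dots+\tau_lz^l+O(z^{l+1})$ of degree at most $N$ with
\[
\|P\|\le\big(1+C(l/N)^3\big)\gamma(\tau).
\]
The order $(l/N)^3$ is best possible for all such $l$ and $N$.
\end{thm}

Maximizing the single functional $\tau_0+\dots+\tau_l$ over bounded polynomials of given degree is Shapiro's problem, recently studied by Technau \cite{Tec}. Theorem \ref{poly} is the corresponding worst-case estimate over all functionals.

\section{Proofs}

\begin{notation}
A prime on a function on the circle denotes $d/d\varphi$, and $D=z\,d/dz=-i\,d/d\varphi$. The spectrum of a function is the set of indices of its nonzero Fourier coefficients. For $|\zeta|<1$ put
\[
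b_\zeta=\frac{z-\zeta}{1-\bar\zeta z},\qquad v_\zeta=\frac{1-|\zeta|^2}{|z-\zeta|^2}.
\]
For a finite Blaschke product $G$, let $v_G$ be the sum of the $v_\zeta$ over its zeros. Then $DG=v_GG$ on the circle.

We call $(B,q)$ an \emph{$l$-pair} if $\|q\|_2=1$ and
\[
q=q(0)\prod_{i=1}^l(1-\bar\zeta_iz),\quad |\zeta_i|\le1,\qquad B=e^{i\kappa}\prod_{i\in I}b_{\zeta_i},
\]
where $I$ is some set of indices with $|\zeta_i|<1$. For every factor $G$ of $B$, the product $qG$ is then a polynomial of degree at most $l$. Hence $|q|^2G$ has spectrum in $[-l,l]$. In the situation of \eqref{cf}, $(B,p^*/\|p\|_2)$ is an $l$-pair; take the missing $\zeta_i$ equal to $0$.
\end{notation}

We use two classical inequalities \cite[Ch.~4]{DL}. Bernstein's inequality states that $\|g'\|_1\le l\|g\|_1$ if $g$ has spectrum in $[-l,l]$. Szeg\H o's inequality states that $T'^2+n^2T^2\le n^2\|T\|^2$ for $T\in\T_n$.

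The first lemma is the duality theorem of F.~Riesz \cite{Rie} and Sz\'asz in our notation.

\begin{lemma}\label{riesz}
Let $\Lambda\ne0$ be a linear functional on $H^\infty$ that depends only on the first $l+1$ Taylor coefficients, and let $\eta$ be its norm. Then there is an $l$-pair $(B,q)$ such that $\Lambda F=\eta\int F\bar B|q|^2$ for all $F\in H^\infty$.
\end{lemma}

\begin{proof}
By \cite[Ch.~8]{Dur} there are $h\in H^1$ and $B\in H^\infty$ with $\|h\|_1=\|B\|=1$, $\Lambda F=\eta\int Fz^{-l}h$ and $Bz^{-l}h=|h|$. Thus $|h|$ is real with spectrum in $[-l,\infty)$, so it belongs to $\T_l$. Write $|h|=|q|^2$, where $q$ has degree at most $l$ and no zeros in $|z|<1$. Then $h=h_0q^2$ with $h_0$ inner, and $Bh_0=z^l\bar q/q$. The right side is a unimodular multiple of $\prod_{|\zeta_i|<1}b_{\zeta_i}$, and the inner function $B$ divides it.
\end{proof}

\begin{lemma}\label{energy}
Let $(B,q)$ be an $l$-pair and $G$ a factor of $B$. Then $\int|q|^2v_G^2\le2l^2$. If all zeros of $G$ satisfy $1-|\zeta|\le d$, then also
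\[
\int|q|^2v_G^2\le4l^3d .
\]
\end{lemma}

\begin{proof}
If $H$ is a Blaschke product and both $f$ and $fH$ are polynomials of degree at most $l$, then
\begin{equation}\label{shift}
\int|f|^2v_H=\langle D(fH),fH\rangle-\langle Df,f\rangle\le l\|f\|_2^2 .
\end{equation}
Put $q_i=q/(1-\bar\zeta_iz)$, a polynomial of degree at most $l-1$, and let $\zeta_i$ be a zero of $G$. By \eqref{shift} with $H=G/b_{\zeta_i}$ we have $\int|q_i|^2(v_G-v_{\zeta_i})\le l\|q_i\|_2^2$. Also $\int|q_i|^2v_{\zeta_i}\le\|q_i\|^2\le l\|q_i\|_2^2$. Since $|q|^2v_{\zeta_i}=(1-|\zeta_i|^2)|q_i|^2$, summing over the zeros of $G$ gives
\[
\int|q|^2v_G^2\le2l\sum(1-|\zeta_i|^2)\|q_i\|_2^2=2l\int|q|^2v_G .
\]
The first assertion now follows from \eqref{shift}. The second will follow from
\begin{equation}\label{sumrule}
\sum_{i=1}^l\|q_i\|_2^2\le l^2 .
\end{equation}

By continuity we may assume in \eqref{sumrule} that all $|\zeta_i|<1$. Put $x_i=1/(1-\bar\zeta_iz)$ and $y_i=\Re x_i-\frac12=\frac12v_{\zeta_i}>0$. From $Dx_i=x_i^2-x_i$ and $|x_i|^2=2(\Re x_i)^2-\Re x_i^2$ we get
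\[
|x_i|^2=2y_i^2+y_i-\Re Dx_i .
\]
Let $\Psi=\sum_i(x_i-\frac12)=l/2-Dq/q$. Summation gives
\[
\sum_i|x_i|^2\le2(\Re\Psi)^2+\Re\Psi-(\Im\Psi)' .
\]
Multiply by $|q|^2$ and integrate by parts, using $(|q|^2)'=2|q|^2\Im\Psi$. As $q\Psi=(l/2-D)q$, this yields
\[
\sum_i\|q_i\|_2^2\le2\|q\Psi\|_2^2+\Re\langle q\Psi,q\rangle\le\frac{l^2}2+\frac l2\le l^2. \qedhere
\]
\end{proof}

\begin{notation}
Fix an even Schwartz function $K\ge0$ on $\mathbb R$ with integral one, such that $\hat K(\xi)=\int_{\mathbb R}K(s)e^{i\xi s}ds$ is nonnegative and supported in $[-1,1]$. For example, let $\hat K$ be the convolution square of a suitable even bump function. Then $1-\hat K(\xi)\ge c\min(\xi^2,1)$. For $0<\theta\le1$ put
\[
V_\theta=\theta K+(1-\theta)(2K-K*K).
\]
Here $2K-K*K$ is the familiar ``twicing'' kernel, whose second moment vanishes. We have $1-\hat V_\theta=\theta(1-\hat K)+(1-\theta)(1-\hat K)^2$. Therefore
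\begin{equation}\label{V}
0\le\hat V_\theta(\xi)\le1-c\,\theta\min(\xi^2,1),\qquad\int_{\mathbb R}s^2V_\theta\,ds=\theta\int_{\mathbb R}s^2K\,ds .
\end{equation}
The Schwartz seminorms of $V_\theta$ are bounded uniformly in $\theta$. For a finite Blaschke product $G$ and real $N>0$, the function
\[
G_{\theta,N}(e^{i\varphi})=\int_{\mathbb R}V_\theta(s)G(e^{i(\varphi+s/N)})\,ds=\sum_{k\ge0}\hat V_\theta(k/N)\hat G(k)z^k
\]
is an algebraic polynomial of degree less than $N$. Since $V_1=K\geq0$, we have $\|G_{1,N}\|\le1$.
\end{notation}

For small $\theta$ the kernel $V_\theta$ is not positive. It nevertheless preserves the bound one if the zeros of $G$ stay away from the circle, however many of them there are.

\begin{lemma}\label{contract}
There is an absolute constant $A\ge1$ with the following property. If all zeros of $G$ satisfy $1-|\zeta|\ge d>0$ and $\theta=\min\{1,A^2/(Nd)^2\}$, then $\|G_{\theta,N}\|\le1$.
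\end{lemma}

\begin{proof}
We may assume that $G$ is not constant and that $\theta<1$. Put $\delta=1/(Nd)$, so that $\delta<1$ and $\theta=A^2\delta^2$. The function $\varphi\mapsto|z-\zeta|$ is at least $d$ and has Lipschitz constant one. Hence
\[
v_\zeta(\varphi+t)\le(1+|t|/d)^2v_\zeta(\varphi),\qquad|v_\zeta'|\le2v_\zeta/d,\qquad|v_\zeta''|\le10v_\zeta/d^2 .
\]
For the last bound, note that $w=|z-\zeta|^2$ satisfies $|w'|\le2\sqrt w$ and $|w''|\le2$. Summing over the zeros, we see that $v_G$ satisfies the same three bounds.

Fix $\varphi$ and write $G(e^{i(\varphi+s/N)})=G(e^{i\varphi})e^{i\beta(s)}$, with $\beta$ real and smooth and $\beta(0)=0$. Put $\xi=\beta'(0)=v_G(\varphi)/N$ and $\rho=1+|s|$. Then
\[
\xi\rho^{-2}\le\beta'\le\xi\rho^2,\qquad|\beta''|\le2\delta\beta',\qquad|\beta'''|\le10\delta^2\beta' .
\]
We must show that $Q=\int_{\mathbb R}V_\theta e^{i\beta}ds$ has modulus at most one. Integration by parts gives
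\[
|Q|\le\int_{\mathbb R}\frac{|V_\theta'|+2|V_\theta|}{\beta'}\,ds\le\frac{C_1}\xi
\]
with an absolute constant $C_1\ge1$. This settles the case $\xi\ge C_1$.

Let $\xi\le C_1$, and let $\beta_e$ and $\beta_o$ be the even and odd parts of $\beta$. By Taylor's formula,
\[
|\beta_e|\le\delta\xi\rho^4,\qquad|\beta_o|\le\xi\rho^3,\qquad|\beta_o-\xi s|\le2\delta^2\xi\rho^5 .
\]
Since $|\cos x-\cos y|\le\max(|x|,|y|)\,|x-y|$, it follows that
\[
|\cos\beta_o\cos\beta_e-\cos\xi s|\le3\delta^2\xi^2\rho^8 .
\]
As $V_\theta$ is even, $Q=\int_{\mathbb R}V_\theta e^{i\beta_e}\cos\beta_o\,ds$. Hence $|\Im Q|\le C\delta\xi$ and $|\Re Q-\hat V_\theta(\xi)|\le C\delta^2\xi^2$. Using \eqref{V} and $\delta\xi\le C_1$, we obtain
\[
|Q|^2\le\hat V_\theta(\xi)+C\delta^2\xi^2\le1-\big(cA^2C_1^{-2}-C\big)\delta^2\xi^2 ,
\]
where $c$, $C$ and $C_1$ do not depend on $A$. It remains to take $A$ large.
\end{proof}

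\begin{prop}\label{approx}
Let $(B,q)$ be an $l$-pair and let $N\ge l$ be real. There is an algebraic polynomial $P$ of degree at most $N$ such that $\|P\|<1$ and
\[
\int|q|^2\big(1-\Re\{P\bar B\}\big)\le C(l/N)^3 .
\]
\end{prop}

\begin{proof}
We first show that for every factor $G$ of $B$, every $M>0$ and every $\theta$,
\begin{equation}\label{loss}
\int|q|^2\big(1-\Re\{G_{\theta,M}\bar G\}\big)\le\frac{C\theta}{M^2}\int|q|^2v_G^2+C\Big(\frac lM\Big)^4 .
\end{equation}
The function $g=|q|^2\bar G$ has spectrum in $[-l,l]$ and $\|g\|_1=1$, so $\|g^{(4)}\|_1\le l^4$. Move the convolution from $G$ to $g$ and expand $g$ by Taylor's formula. The odd moments of $V_\theta$ vanish, so
\[
\int gG_{\theta,M}=\int gG+\frac1{2M^2}\int_{\mathbb R}s^2V_\theta\,ds\int g''G+O\big((l/M)^4\big).
\]
Here $\int gG=1$ and $\int g''G=\int gG''=\int|q|^2(iv_G'-v_G^2)$. Taking real parts and using \eqref{V} gives \eqref{loss}.

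Put $\eps=l/N$, and let $J$ be the least positive integer with $2^J\ge1/\eps$. Then $\eps\le2^{1-J}$. Put $d_j=2^j/N$ and write $B=B_0B_1\cdots B_J$, where the zeros of $B_j$ satisfy
\[
1-|\zeta|\ge d_j\quad\text{if }j\ge1,\qquad1-|\zeta|<d_{j+1}\quad\text{if }j<J .
\]
By Lemma \ref{energy},
\[
\int|q|^2v_{B_j}^2\le8\cdot2^jl^3/N\qquad(0\le j\le J).
\]
For $j=J$ this uses the first assertion of that lemma.

Let $N_j=N/(2(j+1)^2)$. Let $\theta_0=1$, and $\theta_j=\min\{1,A^2/(N_jd_j)^2\}$ for $j\ge1$. Then $\theta_j\le4A^2(j+1)^44^{-j}$ for all $j$. By Lemma \ref{contract}, the polynomials $P_j=(B_j)_{\theta_j,N_j}$ satisfy $\|P_j\|\le1$. With $w_j=P_j\bar B_j$, inequality \eqref{loss} gives
\[
L_j:=\int|q|^2(1-\Re w_j)\le C(j+1)^8\big(2^{-j}\eps^3+\eps^4\big)\le C(j+1)^82^{-j}\eps^3 .
\]

The product $P=P_0\cdots P_J$ has degree at most $\sum N_j<N$, and $\|P\|\le1$. For $w=P\bar B=\prod w_j$ we have
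\[
|1-w|\le\sum|1-w_j|,\qquad1-|w|^2\le\sum(1-|w_j|^2).
\]
Apply the identity
\begin{equation}\label{id}
2(1-\Re w)=|1-w|^2+(1-|w|^2)
\end{equation}
to $w$ and to each $w_j$. By Minkowski's inequality,
\[
\int|q|^2(1-\Re w)\le\Big(\sum_j\sqrt{L_j}\Big)^2+\sum_jL_j\le C\eps^3 .
\]
Finally, multiply $P$ by $1-\eps^3$ to obtain $\|P\|<1$.
\end{proof}

The next two lemmas replace strong unicity. The first is an integral inequality of Glaeser type.

\begin{lemma}\label{weak}
Let $q$ be a polynomial of degree at most $l$ with $\|q\|_2=1$. Let $\Delta$ be a real continuous function with $\|\Delta\|\le2$, and let $\lambda>0$. Then
\[
\|\Delta Dq\|_2^2\le\lambda^2\|\Delta q\|_2^2+32\,l^3/\lambda .
\]
\end{lemma}

\begin{proof}
Let $f\in\T_l$ be nonconstant. The function $f'^2\arctan(\lambda f/f')$, set equal to $0$ at the zeros of $f'$, is continuous and periodic. Off these zeros it has the bounded derivative
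\[
2f'f''\arctan\frac{\lambda f}{f'}+\lambda f'^2\,\frac{f'^2-ff''}{f'^2+\lambda^2f^2}.
\]
The mean of this derivative is zero, so
\[
\lambda\int\frac{f'^4}{f'^2+\lambda^2f^2}\le\Big(\pi+\frac12\Big)\int|f'f''|\le4l^3\|f\|_2^2 .
\]
By considering the cases $|f'|\le\lambda|f|$ and $|f'|>\lambda|f|$ we see that
\[
\Delta^2f'^2\le\lambda^2\Delta^2f^2+\frac{8f'^4}{f'^2+\lambda^2f^2}.
\]
Hence $\|\Delta f'\|_2^2\le\lambda^2\|\Delta f\|_2^2+32l^3\|f\|_2^2/\lambda$, which is trivially true for constant $f$ too. Add these inequalities for $f=\Re q$ and $f=\Im q$.
\end{proof}

\begin{lemma}\label{stab}
Let $n\ge40l$ and let $q$ be as in Lemma \ref{weak}. Let $P$ be a polynomial of degree at most $n/40$ with $\|P\|<1$, and let $T\in\T_n$ satisfy $\|T\|\le1$. Put
\[
R=\Re\{z^n\bar P\},\qquad X=\int|q|^2(1-2TR),\qquad X_0=\int|q|^2(1-|P|^2).
\]
Then $X\ge0$ and
\[
\|q(T-R)\|_2^2\le12(X+X_0)+C(l/n)^3 .
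\]
\end{lemma}

\begin{proof}
The function $U=z^n\bar P$ has spectrum in $[39n/40,n]$, and $\|U\|<1$. Consider the positive densities of Aleksandrov--Clark type
\[
\nu_\pm=\Re\frac{1\pm U}{1\mp U}=1+2\Re\sum_{k\ge1}(\pm U)^k .
\]
For $k\ge2$, the function $U^k$ is orthogonal to $\T_{n+l}$. Hence
\begin{equation}\label{quad}
\frac12\int|q|^2\big[(1-T)\nu_++(1+T)\nu_-\big]=X ,
\end{equation}
and so $X\ge0$. If $T$ is replaced by $R$, the left side of \eqref{quad} equals $X_0$, because $2R^2=|P|^2+\Re U^2$.

Put $\Delta=T-R$ and $H=\Delta+D\Delta/n$, so that $|H|^2=\Delta^2+\Delta'^2/n^2$. For either choice of sign,
\[
\Delta^2\le2|\Delta|\le2\big[(1\mp T)+(1\mp R)\big].
\]
Szeg\H o's inequality gives $T'^2\le2n^2(1\mp T)$, and the same holds for $R$. Therefore $|H|^2\le6[(1\mp T)+(1\mp R)]$. Multiply by $|q|^2\nu_\pm/2$, integrate, and add the two inequalities. Since $|qH|^2\in\T_{2n+l}$ is orthogonal to $U^4,U^6,\dots$, we get
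\begin{equation}\label{samp}
\|qH\|_2^2+2\Re\langle U^2qH,qH\rangle\le6(X+X_0).
\end{equation}

The spectrum of $qH$ lies in $[-n,n+l]$, and that of $U^2$ lies in $[2n-n/20,2n]$. Let $\Pi$ be the orthogonal projection onto the frequencies $k\le-n+3n/40$. Then
\[
|\langle U^2qH,qH\rangle|=|\langle U^2\Pi(qH),qH\rangle|\le\|\Pi(qH)\|_2\|qH\|_2 .
\]
Now $qH=(1+D/n)(q\Delta)-\Delta Dq/n$. On the part of the spectrum of $q\Delta$ that $\Pi$ retains, $0\le1+k/n\le3/40$. Lemma \ref{weak} with $\lambda=n/20$ therefore gives
\[
\|\Pi(qH)\|_2\le\Big(\frac3{40}+\frac1{20}\Big)\|q\Delta\|_2+C(l/n)^{3/2}\le\frac18\|qH\|_2+C(l/n)^{3/2}.
\]
So the left side of \eqref{samp} is at least $\frac12\|qH\|_2^2-C(l/n)^3$. Since $|\Delta|\le|H|$, the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{fixed} and \ref{poly}}

\begin{proof}[Proof of the estimate in Theorem \ref{poly}]
Let $C_0$ be the constant of Proposition \ref{approx}, and put $\omega=C_0(l/N)^3$. The de la Vall\'ee Poussin mean of $\gamma B$ of degree $2l-1$ has the prescribed coefficients and norm at most $3\gamma$. So we may assume $\omega\le1/2$.

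Let $S\subset\mathbb C^{l+1}$ be the set of initial coefficient vectors of polynomials of degree at most $N$ and norm at most one. It is compact and convex. Let $\Lambda$ be a nonzero linear functional on $\mathbb C^{l+1}$, and let $\eta$ be its norm as a functional on $H^\infty$. By Lemma \ref{riesz} and Proposition \ref{approx},
\[
\max_S\Re\Lambda\ge(1-\omega)\eta\ge\Re\Lambda\big((1-\omega)\tau/\gamma(\tau)\big).
\]
By the separation theorem, $(1-\omega)\tau/\gamma(\tau)\in S$. This gives a polynomial with the prescribed coefficients and norm at most $\gamma/(1-\omega)\le(1+2\omega)\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm a)} and {\rm b)}]
Put $\eps=l/n$ and $E=E_n(\tau)$. If $P$ has degree at most $n$ and initial coefficients $\tau$, then $\Re\{z^{-n}P\}$ is admissible. Hence
\begin{equation}\label{upper}
E\le\|P\|,\qquad\text{and so}\qquad E\le(1+C\eps^3)\gamma .
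\end{equation}
Also $\gamma\le2E$ by \eqref{adm}. These bounds imply a) and b) when $n<40l$. Let $n\ge40l$.

Put $q=p^*/\|p\|_2$, and let $P$ now be the polynomial of Proposition \ref{approx} for $(B,q)$ and $N=n/40$. Let $T=\Z_n/E$, and let $R$, $X$, $X_0$ be as in Lemma \ref{stab}. By \eqref{id},
\begin{equation}\label{close}
\|q(P-B)\|_2^2+X_0\le C\eps^3 .
\end{equation}
The polynomial $2z^nT$ agrees with $(\gamma/E)B$ up to order $l$, and $|q|^2\bar B$ has spectrum in $[-l,l]$. Hence $\int2z^nT|q|^2\bar B=\gamma/E$, and
\[
X=1-\frac\gamma E+\Re\int2z^nT\,|q|^2(\bar B-\bar P).
\]
In the last integral substitute $2z^nT=z^{2n}\bar P+P+2z^n(T-R)$.

The first term contributes nothing, since the integrand has spectrum in $[2n-2N-l,\infty)$. The second contributes $\int|q|^2(\Re\{P\bar B\}-|P|^2)\le X_0$. By \eqref{close} and Lemma \ref{stab}, the third contributes at most
\[
\frac1{24}\|q(T-R)\|_2^2+24\|q(P-B)\|_2^2\le\frac X2+C\eps^3 .
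\]
Consequently
\[
0\le\frac X2\le1-\frac\gamma E+C\eps^3 .
\]
Thus $\gamma\le(1+C\eps^3)E$, which together with \eqref{upper} proves a).

Inserting \eqref{upper} into the same inequality gives $X\le C\eps^3$. By Lemma \ref{stab}, $\|q(T-R)\|_2^2\le C\eps^3$. Now b) follows from a), \eqref{close} and the identity
\[
\Z_n-\gamma\Re\{z^n\bar B\}=E(T-R)+(E-\gamma)R+\gamma\Re\{z^n(\bar P-\bar B)\}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm c)} and of \eqref{nosup}]
We write $T_n$ for the Chebyshev polynomial and $x=\cos\varphi$.

\emph{Step 1: $l=1$ and $E_n<\gamma$.} Let $\sigma=n^{-2}$. The polynomial $T_n((x+\sigma)/(1+\sigma))$, which is Zolotarev's elementary solution, has norm one. Its leading coefficients are $\tau=(1+\sigma)^{-n}(1,2n\sigma)$. Since $\gamma(a,b)=b/2+\sqrt{a^2+b^2/4}$ for $a,b>0$,
\[
\log\gamma(\tau)=\operatorname{arsinh}\frac1n-n\log\Big(1+\frac1{n^2}\Big)\ge\frac1{3n^3}-\frac1{3n^5}\ge\frac1{4n^3}.
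\]

\emph{Step 2: $l=1$ and $E_n>\gamma$.} Let $y_1>\dots>y_n$ be the zeros of $T_n$, and put $\alpha=1-y_1$. Then $n^{-2}\le\alpha\le2n^{-2}$. For $0\le t\le1/4$ put $\sigma=t/n^2$ and $\lambda=1-\sigma$. Define $x_j\in(-1,1)$ by $\lambda(1+x_j)=1+y_j$, and set
\[
\beta=-\sum_{j=2}^nx_j=\frac{y_1-(n-1)\sigma}\lambda\in(0,1).
\]
Take $\tau=i(\beta,\beta^2-1)$. These are the first two coefficients of $-ib_\beta$, so $\gamma(\tau)=1$.

By uniqueness $\Z_n$ is odd. Thus $\Z_n=\sin\varphi\;Q(x)$ with
\[
Q=2^{n-1}\beta x^{n-1}+2^{n-2}(\beta^2-1)x^{n-2}+\cdots .
\]
The divided difference of $Q$ at $x_2,\dots,x_n$ equals $-2^{n-2}(1+\beta^2)$. On the other hand, for $j\ge2$,
\[
|Q(x_j)|\le\frac{\lambda E_n}{\sqrt{(1+y_j)(1-y_j-2\sigma)}},\qquad
\prod_{i\ge2,\ i\ne j}|x_j-x_i|=\frac{\lambda^{2-n}2^{1-n}n}{(y_1-y_j)\sqrt{1-y_j^2}} .
\]
Therefore
\begin{equation}\label{dd}
\frac{\lambda^2(1+\beta^2)}2\le E_n\lambda^{n+1}\Sigma,\qquad
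\Sigma=\frac1n\sum_{j=1}^n(y_1-y_j)\Big(1-\frac{2\sigma}{1-y_j}\Big)^{-1/2}.
\end{equation}
We have $(1-2s)^{-1/2}\le1+s+3s^2$ for $0\le s\le1/4$. Also $\sum y_j=0$ and $\sum(1-y_j)^{-1}=n^2$. Hence
\[
\Sigma\le1-\alpha+\sigma(1-n\alpha)+3n\sigma^2 .
\]
Put $w=n\sigma=t/n$ and $\rho=t^2n^{-3}+n^{-4}$. Using $\lambda^{n+1}=1-w-\sigma+w^2/2+O(\rho)$, we find
\begin{align*}
\lambda^{n+1}\Sigma&\le1-\alpha-w+w^2/2+O(\rho),\\
\lambda^2(1+\beta^2)/2&=1-\alpha-w+w^2/2+\alpha w+O(\rho),
\end{align*}
with absolute constants. Now $\alpha w\ge tn^{-3}$. So for a small fixed $t>0$, \eqref{dd} gives $E_n\ge1+cn^{-3}$ for all large $n$. For the finitely many remaining $n\ge2$, take $t=0$. Then \eqref{dd} gives $E_n\ge(1+y_1^2)/(2y_1)>1$.

\emph{Step 3: general $l$.} Put $m=\lceil l/2\rceil$ and write $n=km+j$ with $0\le j<m$. Then $2\le k\le2n/l$ and $j+m\le l$.

Let $T\in\T_k$ be the polynomial of Step 1 for degree $k$, with leading coefficients $(a,b)$. Let $\tau$ be defined by \eqref{adm} for $T(m\varphi)\in\T_n$. Then $E_n(\tau)\le1$. The matrix that defines $\gamma(\tau)$ contains $\left(\begin{smallmatrix}a&0\\b&a\end{smallmatrix}\right)$ in rows $j,j+m$ and columns $0,m$. So $\gamma(\tau)\ge1+1/(4k^3)$.

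Next, take $\beta$ from Step 2 for degree $k$, and let $\tau$ consist of the first $l+1$ coefficients of $-iz^jb_\beta(z^m)$. Then $\gamma(\tau)=1$. Averaging $\Z_n$ over the translations by multiples of $2\pi/m$ gives $T(m\varphi)$, where $T\in\T_k$ is admissible for the data of Step 2. So $E_n(\tau)\ge1+ck^{-3}$.

\emph{Step 4: sharpness of \eqref{mb}.} Let $a=\sqrt{1-l/n}$, and let $\tau$ consist of the first $l+1$ coefficients of $B=b_a(z^l)$. Then $\gamma=1$ and $p^*=1-az^l$. The functions $p^*\Z_n$ and $p^*z^{-n}B$ have no frequencies below $-n$. Furthermore, $p^*\bar B$ is a polynomial plus $(1-a^2)^2\sum_{k\ge1}a^{k-1}z^{-kl}$. Counting only frequencies below $-n$, we see that the left side of \eqref{mb} is at least
\[
\frac14(1-a^2)^4\sum_{k>2n/l}a^{2k-2}\ge\frac14(1-a^2)^3a^{4n/l}\ge\frac1{64}\Big(\frac ln\Big)^3 .
\]
Since $\int|p|^2\le2$, this completes c).

For \eqref{nosup}, take $l=1$ in this example. Integrate $\Re\{z^n\bar B\}-\Z_n$ against $z^{-2n}\sum_{|k|<n}(1-|k|/n)z^k$, which has $L_1$-norm one. Since $\hat B(k)=(1-a^2)a^{k-1}$ for $k\ge1$, the result is at least $\frac12n(1-a^2)a^{4n}\ge1/32$.
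\end{proof}

The sharpness assertion of Theorem \ref{poly} follows from Theorem \ref{main} c) with $n=N$ and the first inequality in \eqref{upper}.

\begin{proof}[Proof of Theorem \ref{fixed}]
Here constants may depend on $\tau$ and $\tilde r$, and we normalize $\gamma=1$. The Fourier coefficients of $\Re\{z^n\bar B\}-\Z_n$ with indices $n+1$ and $n+2$ are $\frac12\hat B(2n+1)$ and $\frac12\hat B(2n+2)$. Since $\limsup|\hat B(k)|^{1/k}=r$, the upper limit in the theorem is at least $r^2$.

For the converse let $r<\tilde r<1$, and let $P$ be the Taylor section of $B$ of degree $2n-l-1$. Then $R=\Re\{z^{-n}P\}$ is admissible, and $\delta:=\|B-P\|=O(\tilde r^{\,2n})$. In particular $E_n\le1+\delta$. It suffices to show that $\Delta=\Z_n-R$ satisfies $\|\Delta\|=O(n\delta)$.

Write $z^n\bar B=e^{i\Theta}$ and $M=n-\deg p$, so that $\Delta\in\T_{M-1}$. For large $n$, $\Theta'=n-v_B$ is positive. Define $t_1,\dots,t_{2M}$ by $\Theta(t_k)=k\pi$. Since $\|R-\cos\Theta\|\le\delta$,
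\begin{equation}\label{oneside}
(-1)^k\Delta(t_k)\le2\delta .
\end{equation}

Let $S(\varphi)=\prod_k2\sin\frac{\varphi-t_k}2$. The function $\Theta/M-\varphi$ is periodic and has derivative $O(1/n)$. Hence each factor of $S$ equals $2\sin\frac{\Theta-k\pi}{2M}$ times $1+O(1/n)$. It follows that $|S|$ lies between two constant multiples of $|\sin\Theta|$. Thus $|S'(t_k)|$ lies between two constant multiples of $n$, and $|S(\varphi)\cot\frac{\varphi-t_k}2|=O(n)$. Partial fractions give
\[
\frac{\Delta(\varphi)}{S(\varphi)}=\frac12\sum_k\frac{\Delta(t_k)}{S'(t_k)}\cot\frac{\varphi-t_k}2,\qquad\sum_k\frac{\Delta(t_k)}{S'(t_k)}=0 .
\]
The signs of $S'(t_k)$ alternate. So the second identity and \eqref{oneside} imply $\sum_k|\Delta(t_k)/S'(t_k)|=O(\delta)$. The first identity then gives $\|\Delta\|=O(n\delta)$.
\end{proof}

\section{Extremal problems on coefficients and Clenshaw's conjecture}

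For $\mu\in\mathbb C^{l+1}\setminus\{0\}$, let $\eta_l(\mu)$ be the norm on $H^\infty$ of the functional $F\mapsto\sum_{j=0}^l\mu_{l-j}\hat F(j)$. For $\mu=(1,\dots,1)$, Landau \cite{Lan} showed that this norm equals
\[
G_l=\sum_{j=0}^l\binom{2j}{j}^216^{-j}
\]
and is attained by a function with real coefficients. Clenshaw's conjecture \cite{Cle}, treated in \cite{Tal,P10}, says that for fixed $l$ and $n\to\infty$, truncating a Chebyshev expansion loses at most the factor $G_l$ against best approximation. The following corollary allows any $l=o(n)$.

\begin{cor}
For $l\ge1$ and $n\ge2l$,
\begin{align*}
\sup_{\tau\in\mathbb C^{l+1}\setminus\{0\}}\frac{|\sum_{j=0}^l\mu_{l-j}\tau_j|}{E_n(\tau)}&=\eta_l(\mu)\big(1+O((l/n)^3)\big),\\
\sup_{\tau\in\mathbb R^{l+1}\setminus\{0\}}\frac{\|\sum_{j=0}^l\tau_j\cos(n-j)\varphi\|}{E_n(\tau)}&=G_l\big(1+O((l/n)^3)\big),
\end{align*}
with absolute constants in the $O$-terms.
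\end{cor}

\begin{proof}
By \eqref{ma} and $\gamma\le2E_n$, we have $\gamma(\tau)/E_n(\tau)=1+O((l/n)^3)$ uniformly in $\tau$. So it suffices to compute the suprema with $\gamma(\tau)$ in the denominator. The first is then $\eta_l(\mu)$ by definition. In the second, the numerator is at most $\|\sum\tau_jz^j\|$. This is at most $G_l\gamma(\tau)$ by Landau's theorem and rotation. For Landau's extremal function, equality holds at $\varphi=0$.
\end{proof}

The error terms cannot be dropped, even from the upper bounds. The polynomial
\[
T_2\Big(\frac{4x+1}5\Big)=\frac{16}{25}(\cos2\varphi+\cos\varphi)-\frac7{25}
\]
has norm one, while $\tau_0+\tau_1=32/25>5/4=G_1$. Thus the bound $\eta_l$, which is stated for every $n$ in \cite[Theorem 5.1]{P10}, holds in general only in the limit $n\to\infty$.

\end{document}
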